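\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\PP{\mathcal{P}}
\def\DD{\mathcal{D}}
\def\om{\omega}
\def\ka{\kappa}
\def\la{\lambda}
\def\gam{\gamma}
\def\Gam{\Gamma}
\def\eps{\epsilon}
\def\tr{\mathop{\rm tr}}
\def\diag{\mathop{\rm diag}}

\title{Least Favourable Alternatives for the Classical MANOVA Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multivariate analysis of variance, we study how the power of a test changes when a
fixed total noncentrality is redistributed among the noncentrality roots. Tables and
large-sample expansions have long indicated that some of the classical tests favour diffuse
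alternatives and others concentrated ones. We give exact answers in every dimension and at
every level. The power functions of Wilks's test and Pillai's test are strictly
Schur-concave, so alternatives of rank one are least favourable. The power of Roy's test is
strictly Schur-convex if, and only if, the error degrees of freedom exceed the dimension by at
least two. No other test with a monotone acceptance region has Schur-convex power. The proofs
rest on a coupling of Poisson mixtures in which the Poisson counts are random partitions.
\end{abstract}

%========================
\section{Introduction}
\label{sec: introduction}
%========================

When an experiment with one response is planned, the distance from the null hypothesis is
described by a single noncentrality parameter. With several responses there is a whole vector
of such parameters, and the experimenter can rarely specify more than their sum. The effect
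may be concentrated in one direction or spread over many. This paper determines which of
these situations is the hardest one for each of the standard tests.

Suppose that we observe a random matrix $X \in \R^{q \times p}$ with mean $\Theta$, whose rows
are independent and Gaussian with covariance matrix $\Sigma > 0$, together with an independent
Wishart matrix $E \sim W_p(n,\Sigma)$, where $n \ge p$. The null hypothesis is $\Theta = 0$.
Let $H := X^\top X$, and assume that $\min(p,q) \ge 2$. Invariant tests are functions of the
nonzero roots $b_1 > b_2 > \cdots$ of $\det(H - b(H+E)) = 0$. The four classical tests reject
for large values of
$$
  \underbrace{-\sum_j \log(1-b_j)}_{\text{Wilks}}, \qquad
  \underbrace{\sum_j b_j}_{\text{Pillai}}, \qquad
  \underbrace{\sum_j \frac{b_j}{1-b_j}}_{\text{Lawley--Hotelling}}, \qquad
  \underbrace{b_1}_{\text{Roy}} .
$$
The power $\pi(\om)$ of an invariant test depends only on the $\min(p,q)$ largest eigenvalues
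$\om_1 \ge \om_2 \ge \cdots$ of $\Sigma^{-1}\Theta^\top\Theta$. Their sum $\tau$ is the total
noncentrality.

Many exact results describe what happens when $\tau$ grows. Das Gupta, Anderson and Mudholkar
(1964) proved that several tests have power increasing in each $\om_j$. Perlman and Olkin
(1980) showed that all tests with a monotone acceptance region are unbiased; see also
Groeneboom and Truax (2000). The result closest to ours is due to Eaton and Perlman (1974): if
the acceptance region is convex in $(X,E)$, as for the tests of Roy and Lawley--Hotelling,
then $\pi$ is Schur-convex in the \emph{square roots} $\sqrt{\om_j}$. Spreading the square
roots increases $\tau$, so this theorem never compares two alternatives with the same total
noncentrality.

For fixed $\tau$, the available knowledge is numerical or asymptotic. It goes back to the
tables of Pillai and Jayachandran (1967) for $p = 2$, the expansions for large $n$ of
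Fujikoshi (1970) and Lee (1971), and the simulations of Olson (1974), who contrasted
concentrated with diffuse alternatives. Anderson (2003, Section~8.6) reviews such comparisons,
and Johnstone and Nadler (2017) approximate the power of Roy's test at alternatives of rank
one. The resulting rule of thumb is that Pillai's test is suited to diffuse alternatives and
Roy's test to concentrated ones. We know of no finite-sample theorem behind it.

The question can be made precise by majorization. For decreasingly ordered vectors write
$\om \prec \om'$ if
\begin{equation}
\label{eq: majorization}
  \om_1 + \cdots + \om_m \ \le \ \om'_1 + \cdots + \om'_m \quad \text{for all } m,
  \quad\text{and}\quad \sum_j \om_j = \sum_j \om_j' .
\end{equation}
Other vectors are sorted first. A function $f$ is Schur-concave if $\om \prec \om'$ implies
$f(\om) \ge f(\om')$, and Schur-convex if $-f$ is Schur-concave. Which power functions have
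one of these properties? We obtain the following answer.
\begin{itemize}
\item For the tests of Wilks and Pillai, $\pi$ is strictly Schur-concave at every level and
  for every $n \ge p$.
\item For Roy's test, $\pi$ is strictly Schur-convex if $n \ge p+2$, a function of $\tau$ if
  $n = p+1$, and strictly Schur-concave if $n = p$.
\item For the Lawley--Hotelling test, $\pi$ is never Schur-convex. If $n \ge p+2$ and the
  level is small, it is not Schur-concave either.
\end{itemize}

The method comes from a different problem. To find the least favourable signal for their
confidence sets in model selection, Rohde and D\"umbgen (2008) wrote noncentral $\chi^2$
variables as Poisson mixtures and read all Poisson counts off a single process, at times given
by cumulative noncentralities. Those times are precisely the partial sums in
(\ref{eq: majorization}). We carry this coupling over to matrices.

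Section~\ref{sec: toy} explains the idea in a setting without eigenvalues.
Section~\ref{sec: concave} contains the matrix coupling and treats a class of tests which
includes those of Wilks and Pillai. The remaining tests are the subject of
Section~\ref{sec: other}. Proofs are given in Section~\ref{sec: proofs}, and the classical
facts on which they rely are stated in Section~\ref{sec: auxiliary}.

%======================
\section{A toy problem}
\label{sec: toy}
%======================

Consider independent variables $Y_m \sim \chi^2_1(\om_m)$, $1 \le m \le p$. Let $\Pi$ be a
standard Poisson process, let $G_m$ and $G_i'$ be further independent standard Gaussian
variables, and put $t_m := \om_1 + \cdots + \om_m$. Then we may take
$$
  Y_m \ = \ G_m^2 + \sum_{i = 2\Pi(t_{m-1}/2)+1}^{2\Pi(t_m/2)} (G_i')^2 .
$$
If the same ingredients are used for a vector $\om' \succ \om$, then
$Y_1 + \cdots + Y_m \le Y_1' + \cdots + Y_m'$ for all $m$, with equality for $m = p$. This is
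the argument of Rohde and D\"umbgen (2008, Proposition~2). It has two parts:
\begin{enumerate}
\item[(a)] Concentrating the noncentrality moves Poisson points to earlier coordinates.
\item[(b)] Moving one point has a monotone effect on the statistics of interest.
\end{enumerate}

In MANOVA the number of Poisson points has mean $\tau/2$ again, but the points are arranged as
the boxes of a Young diagram. Two boxes, for instance, form a row with probability
$\bigl(1 + 2\sum_j (\om_j/\tau)^2\bigr)/3$ and a column otherwise. So concentration favours
the row, in line with (a). As to (b), a box in row $i$ and column $j$ adds to Wilks's
statistic an independent exponential variable with rate $(n+q-i+1)/2 + j - 1$; see
(\ref{eq: Wilks moments}) below. The column therefore contributes more than the row, which
suggests that concentration reduces the power.

To turn this into a theorem we need (a) for arbitrarily many boxes, although the row lengths
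are dependent. We also need (b) for statistics such as Pillai's, where no product formula is
available.

%==========================================================
\section{Power comparisons for the tests of Wilks and Pillai}
\label{sec: concave}
%==========================================================

By invariance we may assume that $\Sigma = I$. If $q < p$, the roots $b_j$ have the same
distribution as in the problem with $(q,p,n+q-p)$ in place of $(p,q,n)$ and the same $\om$
(Muirhead, 1982, Section~10.4). This substitution changes neither $n-p$ nor $n+q$. Hence from
now on
$$
  2 \le p \le q \quad\text{and}\quad p \le n .
$$
Let $\ell = (\ell_1,\ldots,\ell_p)$ be the decreasingly ordered eigenvalues of $H$, and define
$u = (u_1,\ldots,u_p)$ by
$$
  u_j \ := \ -\log(1-b_j) .
$$

We first describe the mixture. Let $\PP_k$ be the set of partitions
$\ka = (\ka_1 \ge \cdots \ge \ka_p \ge 0)$ of the integer $|\ka| = k$, ordered by $\prec$. The
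zonal polynomials $C_\ka$ are normalized by $\sum_{\ka \in \PP_k} C_\ka(\om) = \tau^k$. Thus
$$
  P_\om(\ka) \ := \ e^{-\tau/2}\, \frac{C_\ka(\om/2)}{|\ka|!}
$$
defines a random partition whose size is Poisson distributed with mean $\tau/2$.

For $s \in (0,\infty)^p$ let $\Pr^s$ be the following distribution of $(H,E)$. The matrix
$E \sim W_p(n,I)$ is independent of $H = LL^\top$, where $L$ is lower triangular with positive
diagonal and independent entries,
$$
  L_{ii}^2 \sim \chi^2_{2s_i} \quad\text{and}\quad L_{ij} \sim \mathcal{N}(0,1)
  \ \text{ for } j < i .
$$
This law of $H$ is known as a Riesz distribution. Put $s(\ka)_i := \ka_i + (q-i+1)/2$. Then
$s(0)$ gives Bartlett's decomposition of the central Wishart matrix, and each box in row $i$
of $\ka$ adds two degrees of freedom to $L_{ii}^2$. The series of James (1964) for the density
of $\ell$ says that
\begin{equation}
\label{eq: mixture}
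  \Ex_\om\, g(\ell,b) \ = \ \sum_\ka P_\om(\ka)\, \Ex^{s(\ka)} g(\ell,b)
\end{equation}
for all bounded measurable $g$; see Section~\ref{sec: auxiliary}.

%---------------------------------------------------
\subsection*{The least favourable case of rank one}
%---------------------------------------------------

The next two propositions correspond to parts (a) and (b) of the toy argument.

\begin{proposition}[Coupling]
\label{prop: coupling}
If $\om \prec \om'$, there exist random partitions $\ka \sim P_\om$ and $\ka' \sim P_{\om'}$
on one probability space such that $\ka \prec \ka'$ almost surely. If $\om \ne \om'$, then
$\ka \ne \ka'$ with positive probability.
\end{proposition}

With Schur polynomials in place of zonal polynomials, such a coupling was found by O'Donnell
and Wright (2016) by means of the RSK algorithm. Our proof removes boxes one at a time. That
the removal of boxes preserves the order was shown in the Schur case by Bufetov and Gorin
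(2015), and we adapt their idea. The known inequalities between individual normalized zonal
polynomials (see McSwiggen and Sahi, 2026) are of a different kind, since here we have to
compare probabilities of sets of partitions.

\begin{proposition}[Moving boxes]
\label{prop: boxes}
Let $\ka \prec \ka'$ be different partitions in $\PP_k$, and let
$f : (0,\infty)^p \to [0,1]$ be measurable and Schur-concave.

\noindent
{\bf (i)} We have $\Ex^{s(\ka)} f(\ell) \ge \Ex^{s(\ka')} f(\ell)$. The inequality is strict
if $f$ is continuously differentiable and not a function of the sum of its arguments.

\noindent
{\bf (ii)} If $f$ is also nondecreasing in each argument, then
$\Ex^{s(\ka)} f(u) \ge \Ex^{s(\ka')} f(u)$. The inequality is strict unless $f$ is constant
almost everywhere.
\end{proposition}

Together they give our main result.

\begin{theorem}
\label{thm: concave}
Consider a test which rejects with probability $f(u)$, where $f$ is measurable, Schur-concave,
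nondecreasing in each argument and not constant almost everywhere. Then
$$
  \pi(\om) \ > \ \pi(\om') \qquad\text{whenever } \om \prec \om' \text{ and } \om \ne \om' .
$$
In particular, this holds for the tests of Wilks and Pillai at every level
$\alpha \in (0,1)$.
\end{theorem}

Indeed, the theorem covers every test which rejects for large values of $\sum_j \psi(u_j)$
with $\psi$ concave and increasing. Wilks's test has $\psi(u) = u$, and Pillai's test has
$\psi(u) = 1 - e^{-u}$. The tests based on $\prod_j b_j$ and on the smallest root $b_p$ are
covered as well.

\begin{corollary}
\label{cor: least favourable}
For any test as in Theorem~\ref{thm: concave} and any $\om$ with sum $\tau$,
$$
  \pi(\tau,0,\ldots,0) \ \le \ \pi(\om) \ \le \ \pi(\tau/p,\ldots,\tau/p) .
$$
For Wilks's test, which rejects if $\Lambda := \prod_j (1-b_j) \le c$, the lower bound equals
$\Pr(\Lambda_0 Y \le c)$. Here $\Lambda_0$ has the null distribution of $\Lambda$ and is
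independent of $Y$, and $Y \sim \mathrm{Beta}((n+q)/2, K)$ given $K \sim \mathrm{Poisson}(\tau/2)$,
with $Y = 1$ if $K = 0$.
\end{corollary}

The distribution of $\Lambda$ at rank one is classical. What is new is that it yields the
exact minimum of the power, so a sample size computed from it is sufficient for every
alternative with the same $\tau$.

\paragraph{Remark (Confidence sets for $\tau$)}
Let $V$ be the statistic of Wilks or Pillai. Let $F_\tau$ and $G_\tau$ be its distribution
functions at $(\tau,0,\ldots,0)$ and $(\tau/p,\ldots,\tau/p)$. By
Corollary~\ref{cor: least favourable}, the true distribution function lies between $G_\tau$
and $F_\tau$. Hence each of
$$
  \{\tau' : F_{\tau'}(V) \ge \alpha\} \quad\text{and}\quad
  \{\tau' : G_{\tau'}(V) \le 1-\alpha\}
$$
contains $\tau$ with probability at least $1-\alpha$, whatever the individual roots are.
Equality holds at rank one for the first set and at equal roots for the second.

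%=============================================
\section{Power comparisons for other tests}
\label{sec: other}
%=============================================

If $\Sigma$ is known, invariant tests are functions of $\ell$, and no monotonicity is needed.

\begin{theorem}
\label{thm: known}
Let $f : (0,\infty)^p \to [0,1]$ be measurable and Schur-concave, and let $\om \prec \om'$.
Then $\Ex_\om f(\ell) \ge \Ex_{\om'} f(\ell)$. The inequality is strict if $\om \ne \om'$ and
$f$ is continuously differentiable and not a function of the sum of its arguments.
\end{theorem}

The coupling of \'Sniady (2002), in the real version of Banks et al.\ (2020), shows that
$\ell$ increases with $\om$ coordinate by coordinate. Theorem~\ref{thm: known} concerns a
different order, in which the distribution of $\sum_j \ell_j$ stays fixed. Averaging over $E$
leads from it to Roy's test.

\begin{theorem}
\label{thm: Roy}
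Consider the test which rejects if $b_1 > x$, where $0 < x < 1$. Let $\om \prec \om'$ and
$\om \ne \om'$. Then
$$
  \pi(\om) \ \begin{cases}
    < \ \pi(\om') & \text{if } n \ge p+2 , \\
    = \ \pi(\om') \ = \ 1 - x^{pq/2} e^{-\tau(1-x)/2} & \text{if } n = p+1 , \\
    > \ \pi(\om') & \text{if } n = p .
  \end{cases}
$$
\end{theorem}

So equal roots are least favourable for Roy's test if $n \ge p+2$, while the rule of thumb is
reversed for $n = p$. The next result shows that Roy's test is exceptional. Call an acceptance
region $\mathcal{A}$ monotone if it contains, along with $b$, every vector of roots which is
coordinatewise smaller or equal.

\begin{theorem}
\label{thm: others}
{\bf (i)} Consider a test of size $\alpha \in (0,1)$ whose acceptance region is monotone and
does not coincide almost everywhere with a set $\{b_1 \le x\}$. Then
$$
  \pi(\tau/p,\ldots,\tau/p) \ > \ \pi(\tau,0,\ldots,0)
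  \quad\text{for all sufficiently large } \tau .
$$
In particular, $\pi$ is not Schur-convex.

\noindent
{\bf (ii)} Let $n \ge p+2$, $\om \prec \om'$ and $\om \ne \om'$. Then the Lawley--Hotelling
test satisfies $\pi(\om) < \pi(\om')$ at all sufficiently small levels $\alpha$.
\end{theorem}

\paragraph{Remark (The Lawley--Hotelling test)}
Part (i) applies to this test. For $n \ge p+2$ it therefore behaves like Wilks's test when the
level is fixed and $\tau$ is large, and like Roy's test when the alternatives are fixed and the
level is small. We have not decided whether its power is Schur-concave for $n \in \{p,p+1\}$.

%==================
\section{Proofs}
\label{sec: proofs}
%==================

Throughout, $e_1,\ldots,e_p$ is the standard basis of $\R^p$, and $\nu := (n-p-1)/2$. We write
$Z_\ka := C_\ka / C_\ka(I)$. Facts (Z1)--(Z4), (M1), (M2) and Lemmas~\ref{lem: densities}
and~\ref{lem: symmetry} are found in Section~\ref{sec: auxiliary}.

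%------------------------------------------------------
\subsection{Proof of Proposition~\ref{prop: coupling}}
%------------------------------------------------------

For $\la \in \PP_k$ put $l_i := \la_i + (p-i)/2$ and
\begin{equation}
\label{eq: rates}
  r_i(\la) \ := \ l_i \prod_{j \ne i} \Bigl( 1 - \frac{1}{2(l_i - l_j)} \Bigr) .
\end{equation}
All factors are nonnegative, because $|l_i - l_j| \ge 1/2$. Moreover $r_i(\la) = 0$ unless
$\la - e_i$ is a partition, and $\sum_i r_i(\la) = k$ by (Z3). The removal chain passes from
$\la$ to $\la - e_i$ with probability $r_i(\la)/k$. The role of the time points in
Section~\ref{sec: toy} is taken by
$$
  t_m(\la) \ := \ r_1(\la) + \cdots + r_m(\la) .
$$
We also write $\sigma_m(\la) := \la_1 + \cdots + \la_m$.

\paragraph{\sl Step I.}
We claim that for $\la \prec \la'$ in $\PP_k$ and $1 \le m < p$,
\begin{equation}
\label{eq: time points}
  \sigma_m(\la) = \sigma_m(\la') \quad\text{implies}\quad t_m(\la') \le t_m(\la) .
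\end{equation}
Let $\la'' := (\la_1',\ldots,\la_m',\la_{m+1},\ldots,\la_p)$. This is a partition, because
$\la'_m \ge \la'_{m+1} \ge \la_{m+1}$.

Passing from $\la$ to $\la''$ replaces $(l_j)_{j \le m}$ by a vector which majorizes it. For
$i > m$, the only part of $r_i$ which changes is $\prod_{j \le m} (1 + 1/(2(l_j - l_i)))$. As
$y \mapsto \log(1 + 1/(2y))$ is convex on $(0,\infty)$, we get $r_i(\la'') \ge r_i(\la)$. The
rates sum to $k$, so $t_m(\la'') \le t_m(\la)$.

Passing from $\la''$ to $\la'$ replaces $(l_j)_{j > m}$ by a vector which majorizes it. For
$i \le m$, the only part of $r_i$ which changes is $\prod_{j > m} (1 - 1/(2(l_i - l_j)))$. As
$y \mapsto \log(1 - 1/(2y))$ is concave on $[1/2,\infty)$, with value $-\infty$ at $1/2$, we
get $r_i(\la') \le r_i(\la'')$. Thus $t_m(\la') \le t_m(\la'')$, which proves
(\ref{eq: time points}).

\paragraph{\sl Step II.}
Let $U$ be uniformly distributed on $(0,k]$. Remove from $\la$ a box of the row $i$ with
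$t_{i-1}(\la) < U \le t_i(\la)$, and treat $\la'$ in the same way with the same $U$. Then
$\sigma_m(\la)$ decreases by one if $U \le t_m(\la)$ and is unchanged otherwise. If
$\sigma_m(\la) < \sigma_m(\la')$, the weak inequality survives this step. If
$\sigma_m(\la) = \sigma_m(\la')$, it survives by (\ref{eq: time points}). Hence two removal
chains started at $\la \prec \la'$ can be coupled so that they remain ordered.

\paragraph{\sl Step III.}
Fix $k$ and an ordered probability vector $w$ with rational entries. Let $N \to \infty$ along
integers for which $\la := Nw$ is a partition, and let $\ka^{(N)}$ be the state of the removal
chain started at $\la$ when $k$ boxes are left. We show that
\begin{equation}
\label{eq: limit law}
  \Pr(\ka^{(N)} = \ka) \ \to \ C_\ka(w) \quad\text{for } \ka \in \PP_k .
\end{equation}
Let $\DD := \sum_j \partial/\partial x_j$ and $\mathbf{1} := (1,\ldots,1)$. By Taylor's formula
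and (Z3), the homogeneous part of degree $k$ of $x \mapsto Z_\la(\mathbf{1} + x/N)$ is
$$
  N^{-k}\, \frac{\DD^{N-k} Z_\la(x)}{(N-k)!}
  \ = \ N^{-k} \binom{N}{k}\, \Ex\, Z_{\ka^{(N)}}(x) .
$$
On the other hand, (Z1) implies that
$$
  Z_\la(\mathbf{1} + x/N) \ \to \ \int \exp \tr\bigl( \diag(w)\, O^\top \diag(x)\, O \bigr)\, dO ,
$$
locally uniformly in $x \in \mathbb{C}^p$. So the homogeneous parts converge too. By (Z2), the
part of degree $k$ of the limit is $\sum_{\ka \in \PP_k} C_\ka(w) Z_\ka(x)/k!$. Since
$N^{-k}\binom{N}{k} \to 1/k!$ and the $Z_\ka$ are linearly independent, (\ref{eq: limit law})
follows.

\paragraph{\sl Step IV.}
Let $w \prec w'$ be ordered probability vectors. If they are rational, Steps II and III and the
finiteness of $\PP_k$ give an ordered coupling of the distributions $(C_\ka(w))_\ka$ and
$(C_\ka(w'))_\ka$ on $\PP_k$. All pairs $(w,w')$ in question form a rational polytope, in
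which the rational points are dense. So the conclusion extends to all pairs by continuity.

We may assume $\tau > 0$. Draw $k$ from the Poisson distribution with mean $\tau/2$, and apply
this coupling with $w = \om/\tau$ and $w' = \om'/\tau$. This proves the first assertion. For
the second, note that $C_{(2)}(w) = (1 + 2\sum_j w_j^2)/3$ is strictly Schur-convex, so
$P_\om \ne P_{\om'}$ if $\om \ne \om'$. \hfill $\Box$

%--------------------------------------------
\subsection{The effect of a single box}
%--------------------------------------------

Write $H + E = SS^\top$ with $S$ lower triangular with positive diagonal, and put
$$
  B \ := \ S^{-1} H S^{-\top} .
$$
The eigenvalues of $B$ are $b_1,\ldots,b_p$. Let $A$ stand for either $H$ or $B$, with
eigenvalues $y_1 > \cdots > y_p$ and orthonormal eigenvectors $v_1,\ldots,v_p$. Given bounded
measurable functions $\gam_1,\ldots,\gam_p$ of $(y_1,\ldots,y_p)$, define the matrix
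$$
  \Gam(A) \ := \ \sum_{j=1}^p \gam_j\, v_j v_j^\top .
$$
Note that $\Gam(O^\top A O) = O^\top \Gam(A) O$ for orthogonal $O$. The first lemma expresses
the effect of one box through the last diagonal entry of such a matrix.

\begin{lemma}
\label{lem: one box}
Let $s \in (0,\infty)^p$ with $s_p > 1$, and let $f : \R^p \to \R$ be smooth and bounded with
bounded gradient. Then
\begin{align}
\label{eq: box H}
  \Ex^s f(\ell) - \Ex^{s-e_p} f(\ell) \ &= \ 2\, \Ex^s \Gam(H)_{pp}
    && \text{with } \gam_j = \partial_j f(\ell) , \\
\label{eq: box B}
  \Ex^s f(u) - \Ex^{s-e_p} f(u) \ &= \ \frac{\Ex^s \Gam(B)_{pp}}{s_p + n/2 - 1}
    && \text{with } \gam_j = \partial_j f(u) .
\end{align}
\end{lemma}

\paragraph{Proof.}
The density $h_m$ of $\chi^2_m$ satisfies $h_m = h_{m+2} + 2h_{m+2}'$ for $m > 0$. Integration
by parts gives, for bounded Lipschitz functions $F$,
$$
  \Ex F(\chi^2_{m+2}) - \Ex F(\chi^2_m) \ = \ 2\, \Ex F'(\chi^2_{m+2}) .
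$$
We apply this to $L_{pp}^2$, conditionally on $E$ and the other entries of $L$. Increasing
$L_{pp}^2$ by $\eps$ adds $\eps e_p e_p^\top$ to $H$. The derivative of $\ell_j$ is therefore
$v_{jp}^2$, the squared last component of the eigenvector $v_j$ of $H$. This proves
(\ref{eq: box H}).

Now let $v_j$ be the eigenvectors of $B$. The vector $x_j := S^{-\top} v_j$ solves
$(H+E) x_j = e^{u_j} E x_j$. First order perturbation of this equation shows that the
derivative of $u_j$ is
$$
  \frac{(x_j^\top e_p)^2}{x_j^\top (H+E) x_j} \ = \ \frac{v_{jp}^2}{S_{pp}^2} ,
$$
because $S^{-1} e_p = e_p / S_{pp}$. This is bounded for fixed $E$. Hence the left side of
(\ref{eq: box B}) equals $2\, \Ex^s [\Gam(B)_{pp} / S_{pp}^2]$. By Lemma~\ref{lem: densities},
$S_{pp}^2 \sim \chi^2_{2s_p+n}$ is independent of $B$, and its inverse has mean
$1/(2s_p+n-2)$. \hfill $\Box$

\medskip

By Lemma~\ref{lem: symmetry}, the distributions of $\ell$ and $u$ are symmetric in $s$. So
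any row may be brought to the last position before Lemma~\ref{lem: one box} is applied. The
distribution of the eigenvectors is not symmetric in $s$, however. The next lemma, which is
the crucial step, shows that a smaller last parameter turns the eigenvectors of the small
eigenvalues towards $e_p$.

\begin{lemma}
\label{lem: alignment}
Let $s \in (0,\infty)^p$ with $s_p > 1/2$ and $s_{p-1} \ge s_p + 1/2$, and let $\tilde s$ be
$s$ with its last two entries interchanged. If $\gam_1 \le \cdots \le \gam_p$, then for
$A \in \{H,B\}$,
$$
  \Ex^s \Gam(A)_{pp} - \Ex^{\tilde s} \Gam(A)_{pp}
  \ \ge \ \Ex^{\tilde s} \bigl[ (\gam_p - \gam_1)\, Q \bigr] \ \ge \ 0 ,
$$
where $Q = Q(A)$ is almost surely positive and does not depend on the $\gam_j$.
\end{lemma}

\paragraph{Proof.}
Write $\Gam = \Gam(A)$, $W := A^{-1}$ and $\delta := s_{p-1} - s_p$. In Steps I and II we use
only that $s_{p-1} > 1/2$, so they apply to both $s$ and $\tilde s$.

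\paragraph{\sl Step I.}
By (\ref{eq: factorization}) with $i = p-1$, the density of $A$ under $\Pr^s$ has the form
$\rho(A)\, W_{pp}^{\delta - 1/2}$, where $\rho$ is invariant under rotations in the plane of
the last two coordinates. Let $R_\theta$ be the rotation with
$R_\theta e_p = \cos(\theta) e_p + \sin(\theta) e_{p-1}$. Along the orbit
$\theta \mapsto R_\theta^\top A R_\theta$,
$$
  \frac{d}{d\theta} \Gam_{p-1,p} \ = \ \Gam_{p-1,p-1} - \Gam_{pp}
  \quad\text{and}\quad
  \frac{d}{d\theta} W_{pp} \ = \ 2 W_{p-1,p} .
$$
The derivative of $\Gam_{p-1,p} W_{pp}^{\delta-1/2}$ integrates to zero over each orbit.
Integrating with respect to $\rho(A)\,dA$ yields
\begin{equation}
\label{eq: rotation}
  \Ex^s \bigl[ \Gam_{pp} - \Gam_{p-1,p-1} \bigr]
  \ = \ (2\delta - 1)\, \Ex^s \Bigl[ \Gam_{p-1,p}\, \frac{W_{p-1,p}}{W_{pp}} \Bigr] .
\end{equation}
Fubini's theorem is applicable, because $\Gam$ is bounded and
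$|W_{p-1,p}/W_{pp}| = |L_{p,p-1}(A)| / L_{p-1,p-1}(A)$ is integrable, where $L(A)$ is the
Cholesky factor of $A$. For $A = H$ this follows from $s_{p-1} > 1/2$. For $A = B$ we use in
addition that $|L_{p,p-1}(B)| \le 1$ and that $L_{ii}(H) = S_{ii} L_{ii}(B)$ with independent
factors.

\paragraph{\sl Step II.}
We show that the expectation on the right side of (\ref{eq: rotation}) is nonnegative.
Decompose
$$
  A = \begin{pmatrix} A_0 & c \\ c^\top & d \end{pmatrix} , \qquad
  A_0 = \sum_{a=1}^{p-1} z_a w_a w_a^\top , \qquad
  c = \sum_{a=1}^{p-1} \xi_a w_a ,
$$
with orthonormal $w_a \in \R^{p-1}$. Almost surely the eigenvalues interlace strictly,
$y_a > z_a > y_{a+1}$, and all $\xi_a$, $v_{jp}$ and $w_{a,p-1}$ are nonzero. The first $p-1$
rows of $A v_j = y_j v_j$ show that the coefficient of $w_a$ in the first $p-1$ components of
$v_j$ is $\xi_a v_{jp}/(y_j - z_a)$. Consequently
$$
  \Gam_{p-1,p} \ = \ \sum_a w_{a,p-1}\, \xi_a\, \eta_a
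  \quad\text{with}\quad
  \eta_a \ := \ \sum_j \frac{\gam_j v_{jp}^2}{y_j - z_a} .
$$
The same computation with the identity matrix in place of $\Gam$ gives
$\sum_j v_{jp}^2/(y_j - z_a) = 0$. So we may replace $\gam_j$ by $\gam_j - \gam_a$ in $\eta_a$.
For $j \le a$ we have $\gam_j \le \gam_a$ and $y_j > z_a$, and for $j > a$ both inequalities
are reversed. Thus
$$
  \eta_a \ = \ - \sum_j \frac{|\gam_j - \gam_a|\, v_{jp}^2}{|y_j - z_a|} .
$$
Furthermore,
$$
  \frac{W_{p-1,p}}{W_{pp}} \ = \ -(A_0^{-1} c)_{p-1}
  \ = \ - \sum_a \frac{w_{a,p-1}\, \xi_a}{z_a} .
$$
Now change the signs of some of the $\xi_a$. This amounts to conjugating $A$ with an
orthogonal matrix which fixes $e_p$ and commutes with $A_0$. It preserves Lebesgue measure,
$A_0$, the eigenvalues $y_j$, the squares $v_{jp}^2$ and all leading principal minors of $A$.
By Lemma~\ref{lem: densities} it preserves the distribution of $A$. Averaging over all sign
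changes removes the mixed products, and we obtain
\begin{equation}
\label{eq: J}
  \Ex^s \Bigl[ \Gam_{p-1,p}\, \frac{W_{p-1,p}}{W_{pp}} \Bigr] \ = \ \Ex^s J ,
  \qquad
  J \ := \ \sum_{a,j} |\gam_j - \gam_a|\,
    \frac{w_{a,p-1}^2\, \xi_a^2\, v_{jp}^2}{z_a\, |y_j - z_a|} \ \ge \ 0 .
\end{equation}

\paragraph{\sl Step III.}
The sum $\Gam_{p-1,p-1} + \Gam_{pp}$ is invariant under the rotations $R_\theta$. By
Lemma~\ref{lem: symmetry} it has the same mean, say $2\mu$, under $\Pr^s$ and
$\Pr^{\tilde s}$. Now (\ref{eq: rotation}) and (\ref{eq: J}) give
$$
  \Ex^s \Gam_{pp} \ = \ \mu + (\delta - 1/2)\, \Ex^s J , \qquad
  \Ex^{\tilde s} \Gam_{pp} \ = \ \mu - (\delta + 1/2)\, \Ex^{\tilde s} J .
$$
Since $\delta \ge 1/2$, the difference is at least $\Ex^{\tilde s} J$. The term of $J$ with
$(a,j) = (1,p)$ has the form $(\gam_p - \gam_1) Q$. \hfill $\Box$

%--------------------------------------
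\subsection{Proofs of the main results}
%--------------------------------------

\paragraph{Proof of Proposition~\ref{prop: boxes}.}
By (M1) it suffices to treat $\ka' = \ka + e_i - e_j$ with $i < j$. Let
$s := s(\ka) + e_i$, so that
$$
  s(\ka) = s - e_i , \qquad s(\ka') = s - e_j , \qquad
  s_j \ge 3/2 , \qquad s_i - s_j \ge 3/2 .
$$
Let $s^{(j)}$ be a rearrangement of $s$ which ends with $(s_i,s_j)$, and let $s^{(i)}$ be
$s^{(j)}$ with these two entries interchanged.

\paragraph{\sl Step I.}
Extend $f$ by zero to $\R^p$. The extension is Schur-concave, since $x \prec x'$ and
$x' \in (0,\infty)^p$ imply $x \in (0,\infty)^p$. It is nondecreasing if $f$ is. Let $f_\eps$
be its convolution with $\mathcal{N}_p(0,\eps^2 I)$. Then $f_\eps$ is smooth and bounded with
bounded gradient, and it is Schur-concave by (M2). Hence
$\partial_1 f_\eps \le \cdots \le \partial_p f_\eps$ at decreasingly ordered arguments. As
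$\eps \downarrow 0$, $f_\eps \to f$ almost everywhere. Since $\ell$ and $u$ have Lebesgue
densities, expectations of $f_\eps$ converge to those of $f$.

\paragraph{\sl Step II.}
By Lemma~\ref{lem: symmetry}, formula (\ref{eq: box H}) and Lemma~\ref{lem: alignment},
\begin{align*}
  \Ex^{s(\ka)} f_\eps(\ell) - \Ex^{s(\ka')} f_\eps(\ell)
  \ &= \ 2\, \Ex^{s^{(j)}} \Gam(H)_{pp} - 2\, \Ex^{s^{(i)}} \Gam(H)_{pp} \\
  &\ge \ 2\, \Ex^{s^{(i)}} \bigl[ (\partial_p f_\eps - \partial_1 f_\eps)(\ell)\, Q \bigr]
  \ \ge \ 0 .
\end{align*}
Letting $\eps \downarrow 0$ proves the inequality in (i). If $f$ is continuously
differentiable, then $\nabla f_\eps \to \nabla f$ on $(0,\infty)^p$. By Fatou's lemma the lower
bound remains valid with $f$ in place of $f_\eps$. It is positive unless all partial
derivatives of $f$ agree everywhere, that is, unless $f$ is a function of the sum.

\paragraph{\sl Step III.}
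Let $f$ be nondecreasing, and put
$$
  a \ := \ \Ex^s f(u) - \Ex^{s(\ka)} f(u) , \qquad
  a' \ := \ \Ex^s f(u) - \Ex^{s(\ka')} f(u) .
$$
With $f_\eps$ in place of $f$, formula (\ref{eq: box B}) and Lemma~\ref{lem: alignment} show
that
$$
  (s_j + n/2 - 1)\, a' \ = \ \Ex^{s^{(j)}} \Gam(B)_{pp}
  \ \ge \ \Ex^{s^{(i)}} \Gam(B)_{pp} \ = \ (s_i + n/2 - 1)\, a \ \ge \ 0 .
$$
The last inequality holds because all $\gam_j$ are nonnegative. Letting $\eps \downarrow 0$ we
obtain for $f$ itself
$$
  \Ex^{s(\ka)} f(u) - \Ex^{s(\ka')} f(u) \ = \ a' - a
  \ \ge \ \frac{s_i - s_j}{s_j + n/2 - 1}\, a \ \ge \ 0 .
$$

It remains to show that $a = 0$ forces $f$ to be constant almost everywhere. Write $F(H,E)$
for $f(u)$. If $\zeta \sim \chi^2_2$ is independent of $(H,E)$, then
$$
  a \ = \ \Ex^{s^{(i)} - e_p} \bigl[ F(H + \zeta e_p e_p^\top, E) - F(H,E) \bigr] .
$$
The integrand is nonnegative, because each $u_j$ is nondecreasing in $H$ with respect to the
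Loewner order. So if $a = 0$, it vanishes for Lebesgue almost all $(H,E,\zeta)$. By orthogonal
invariance the same is true with any unit vector $x$ in place of $e_p$. Finitely many matrices
$xx^\top$ span the symmetric matrices. Hence for almost every $E$, the distributional gradient
of $F(\cdot,E)$ vanishes on the cone of positive definite matrices, and $F(\cdot,E)$ is
constant almost everywhere. For fixed $E$, a positive density of $H$ induces a positive density
of $u$ on $\{u_1 > \cdots > u_p > 0\}$. Thus $f$ is constant almost everywhere. \hfill $\Box$

\paragraph{Proof of Theorems~\ref{thm: concave} and \ref{thm: known}.}
Let $(\ka,\ka')$ be the coupling of Proposition~\ref{prop: coupling}. By (\ref{eq: mixture}),
$\pi(\om) - \pi(\om')$ is the mean of $\Ex^{s(\ka)} f(u) - \Ex^{s(\ka')} f(u)$. By
Proposition~\ref{prop: boxes}~(ii), this difference is positive on the event
$\{\ka \ne \ka'\}$, which has positive probability, and it is zero otherwise.
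Theorem~\ref{thm: known} follows in the same way from Proposition~\ref{prop: boxes}~(i).
\hfill $\Box$

\paragraph{Proof of Corollary~\ref{cor: least favourable}.}
The bounds hold because $(\tau/p,\ldots,\tau/p) \prec \om \prec (\tau,0,\ldots,0)$. Next,
$\det E = \Lambda \prod_i S_{ii}^2$, where $\Lambda = \det(I-B)$ is independent of $S$. The law
of $E$ does not depend on $s$. So by Lemma~\ref{lem: densities}, for $h \ge 0$,
\begin{equation}
\label{eq: Wilks moments}
  \Ex^{s(\ka)} \Lambda^h \ = \ \Ex \Lambda_0^h\,
    \prod_{i=1}^p \prod_{j=1}^{\ka_i} \frac{a_{ij}}{a_{ij} + h} ,
  \qquad a_{ij} := \frac{n+q-i+1}{2} + j - 1 .
\end{equation}
At rank one, $P_\om$ is concentrated on partitions $(k,0,\ldots,0)$ by (Z1). For these, the
product in (\ref{eq: Wilks moments}) is the $h$-th moment of $\mathrm{Beta}((n+q)/2,k)$.
\hfill $\Box$

\paragraph{Proof of Theorem~\ref{thm: Roy}.}
Let $c := x/(1-x)$. The test accepts if $E - H/c$ is positive semidefinite. Thus
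$1 - \pi(\om) = \Ex_\om g(\ell)$, where by the form of the Wishart density
$$
  g(\ell) \ = \ \mathrm{const} \cdot e^{-\sum_j \ell_j/(2c)}\, \Psi(\ell/c) , \qquad
  \Psi(d) \ := \ \int_{Y > 0} \det(Y + \diag(d))^\nu\, e^{-\tr(Y)/2}\, dY .
$$
The function $\Psi$ is symmetric and smooth on $(0,\infty)^p$.

If $\nu = 0$, then $g(\ell) = \exp(-\tr(H)/(2c))$ with $\tr H \sim \chi^2_{pq}(\tau)$. This
gives the formula for $n = p+1$.

If $\nu > 0$, the integrand is log-concave in $(Y,d)$. By the theorem of Pr\'ekopa (1973) on
marginals, $\Psi$ is log-concave, so $g$ is Schur-concave. If $\nu = -1/2$, the integrand is
convex in $d$, so $1-g$ is Schur-concave. In both cases dominated convergence shows that as
$r \to \infty$,
$$
  \Psi(r,\ldots,r) \ \asymp \ r^{p\nu}
  \quad\text{and}\quad
  \Psi(pr-p+1,1,\ldots,1) \ \asymp \ r^{\nu} .
$$
Hence $g$ is not a function of $\sum_j \ell_j$, and Theorem~\ref{thm: known} yields the two
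strict inequalities. \hfill $\Box$

\paragraph{Proof of Theorem~\ref{thm: others}.}
Let $\bar b := p^{-1}\sum_j b_j$. Let $x$ and $\bar x$ be the essential suprema of $b_1$ and
$\bar b$ over the acceptance region $\mathcal{A}$, so $\bar x \le x$. Suppose that
$\bar x = x$. Then for every $\eps > 0$, $\mathcal{A}$ contains a point with $b_1 \le x$ and
$\bar b > x - \eps$, hence with $b_p > x - p\eps$. By monotonicity $\mathcal{A}$ then equals
$\{b_1 \le x\}$ almost everywhere, which is excluded. Thus $\bar x < x$.

By (\ref{eq: mixture}), (Z1) and Lemma~\ref{lem: densities}, the likelihood ratio of $b$ with
respect to the null hypothesis is $\sum_\ka P_\om(\ka)\, c_\ka Z_\ka(b)$. Here
$$
  c_\ka \ := \ \frac{1}{\Ex_0 Z_\ka(b)}
  \ = \ \prod_{i=1}^p \prod_{j=1}^{\ka_i} \frac{a_{ij}}{a_{ij} - n/2}
  \quad\text{satisfies}\quad
  1 \ \le \ c_\ka \ \le \ \mathrm{const} \cdot (1+|\ka|)^{pn/2} .
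$$
For equal roots,
$\sum_{\ka \in \PP_k} P_\om(\ka) Z_\ka(b) = e^{-\tau/2} (\tau \bar b/2)^k / k!$. Therefore
$$
  1 - \pi(\tau/p,\ldots,\tau/p)
  \ \le \ \mathrm{const} \cdot (1+\tau)^{pn/2}\, e^{-\tau(1-\bar x)/2} .
$$
At rank one, (Z1) shows that the likelihood ratio is at least
$e^{-\tau/2} \int \exp(\tau b_1 O_{11}^2/2)\, dO$. We restrict this integral to
$O_{11}^2 \ge 1-\eps$, and $\mathcal{A}$ to $b_1 \ge x - \eps$. This gives
$$
  1 - \pi(\tau,0,\ldots,0) \ \ge \ \mathrm{const}(\eps) \cdot e^{-\tau(1-x+2\eps)/2}
$$
with a positive constant. Choosing $2\eps < x - \bar x$ proves (i).

As to (ii), let $\beta := \nu + 1 > 1$. The eigenvalues $\mu_1 > \cdots > \mu_p$ of $E$ have
density proportional to $\prod_j \mu_j^{\beta-1} e^{-\mu_j/2} \prod_{i<j} (\mu_i - \mu_j)$.
Hence $\eps^{-\beta}\, \Pr(\mu_p < \eps)$ is bounded and converges to some $K > 0$ as
$\eps \downarrow 0$, while $\Pr(\mu_{p-1} < \eps) = O(\eps^{2\beta+1})$. The eigenvector $v$
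belonging to $\mu_p$ is uniformly distributed on the unit sphere and independent of the
eigenvalues and of $H$. The test statistic is
$$
  \tr(HE^{-1}) \ = \ v^\top H v / \mu_p + R
  \quad\text{with}\quad 0 \le R \le \tr(H)/\mu_{p-1} .
$$
Since $\Pr_\om(R > c) = O(c^{-2\beta-1})$, dominated convergence yields
$$
  c^\beta\, \Pr_\om \bigl( \tr(HE^{-1}) > c \bigr)
  \ \to \ K\, \Ex_\om (v^\top H v)^\beta
  \ = \ K\, \Ex\, h\Bigl( \sum_j \om_j v_j^2 \Bigr)
  \quad\text{as } c \to \infty ,
$$
where $v_j$ now denotes the $j$-th component of $v$ and $h(\delta)$ is the $\beta$-th moment of
$\chi^2_q(\delta)$. This function is a Poisson mixture of the moments
$m_k := \Ex (\chi^2_{q+2k})^\beta$, whose second differences
$m_k\, \beta(\beta-1)/((q/2+k)(q/2+k+1))$ are positive. So $h$ is strictly convex. The limit is
therefore a symmetric and strictly convex function of $\om$, and it is larger at $\om'$ than
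at $\om$. \hfill $\Box$

%==========================
\section{Auxiliary results}
\label{sec: auxiliary}
%==========================

Here we state the known results used above. Let $dO$ be the Haar probability measure on the
orthogonal group. For a symmetric matrix $A$ with leading principal submatrices $A_{[i]}$, put
$\Delta_\ka(A) := \prod_i \det(A_{[i]})^{\ka_i - \ka_{i+1}}$, where $\ka_{p+1} := 0$. If $A$ is
positive definite, then $\Delta_\ka(A) = \prod_i L_{ii}(A)^{2\ka_i}$. Symmetric polynomials are
regarded as functions of a matrix or of its eigenvalues, as convenient.

\begin{itemize}
\item[(Z1)] The polynomials $C_\ka$, $\ka \in \PP_k$, are homogeneous of degree $k$ and
  linearly independent, with $C_\ka(I) > 0$ and
  $Z_\ka(A) = \int \Delta_\ka(O^\top A O)\, dO$ (Faraut and Kor\'anyi, 1994, Chapter~XI).
\item[(Z2)] $\int (\tr(Y O^\top A O))^k\, dO = \sum_{\ka \in \PP_k} C_\ka(Y) Z_\ka(A)$ for
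  symmetric $Y$ and $A$ (Muirhead, 1982, Section~7.2).
\item[(Z3)] $\DD Z_\la = \sum_i r_i(\la) Z_{\la - e_i}$ with $r_i$ as in (\ref{eq: rates}). The
  $r_i(\la)$ are the generalized binomial coefficients of Muirhead (1982, Section~7.5), and
  their explicit form is given by Lassalle (1990). Evaluation at $\mathbf{1}$ shows that
  $\sum_i r_i(\la) = |\la|$.
\item[(Z4)] The density of $\ell$ under $\om$, divided by its density under the null
  hypothesis, is
  $$
    e^{-\tau/2} \sum_\ka \frac{C_\ka(\om/4)\, Z_\ka(\ell)}{[q/2]_\ka\, |\ka|!} ,
    \qquad [q/2]_\ka := \prod_{i=1}^p \prod_{j=1}^{\ka_i} \Bigl( \frac{q-i+1}{2} + j - 1 \Bigr)
  $$
  (James, 1964).
\item[(M1)] If $\ka \prec \ka'$ in $\PP_k$, one can pass from $\ka$ to $\ka'$ within $\PP_k$
  by finitely many steps $\la \mapsto \la + e_i - e_j$ with $i < j$ (Macdonald, 1995,
  Section~I.1).
\item[(M2)] The convolution of two Schur-concave functions on $\R^p$ is Schur-concave whenever
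  it exists (Marshall and Olkin, 1974).
\end{itemize}

To deduce (\ref{eq: mixture}), note that the law of $H$ under $\Pr^{s(\ka)}$ has density
$\Delta_\ka(H)/(2^{|\ka|} [q/2]_\ka)$ with respect to $W_p(q,I)$. The latter distribution is
orthogonally invariant. So by (Z1), the law of $\ell$ has density
$Z_\ka(\ell)/(2^{|\ka|} [q/2]_\ka)$ with respect to its null distribution. Now (Z4) is
(\ref{eq: mixture}) for functions of $\ell$. The general case follows because the conditional
law of $b$ given $H$ depends only on $\ell$.

The last two lemmas are known as well. The first is the basic property of beta-Riesz
distributions (Hassairi, Lajmi and Zine, 2005), and the second is the symmetry of spherical
functions in their parameter (Faraut and Kor\'anyi, 1994, Chapter~XIV). We include the short
proofs in our notation.

\begin{lemma}
\label{lem: densities}
Under $\Pr^s$, the matrices $B$ and $S$ are independent, and the $S_{ii}^2$ are independent
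with distributions $\chi^2_{2s_i+n}$. Both $A = H$ and $A = B$ have a Lebesgue density
proportional to
$$
  g(A) \prod_{i=1}^p L_{ii}(A)^{2s_i + i} ,
$$
where $g$ is orthogonally invariant and does not depend on $s$.
\end{lemma}

\paragraph{Proof.}
The map $L \mapsto LL^\top$ has Jacobian $2^p \prod_i L_{ii}^{p-i+1}$. This gives the density
of $H$, with $g(H) = \det(H)^{-(p+2)/2} e^{-\tr(H)/2}$. Let $T := H+E$. The map
$(B,T) \mapsto (H,E)$ has Jacobian $\det(T)^{(p+1)/2}$, and $L(H) = S L(B)$. Hence the density
of $(B,T)$ is proportional to
$$
  \det(B)^{-(p+2)/2} \det(I-B)^\nu \prod_i L_{ii}(B)^{2s_i+i}
  \ \cdot \ \det(T)^{-(p+2)/2} e^{-\tr(T)/2} \prod_i S_{ii}^{2s_i+n+i}
$$
on $\{0 < B < I,\ T > 0\}$. The second factor is the density of $H$ with each $s_i$ replaced
by $s_i + n/2$. \hfill $\Box$

\begin{lemma}
\label{lem: symmetry}
Let $A \in \{H,B\}$, and let $\tilde s$ be $s$ with the entries $i$ and $i+1$ interchanged. Any
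measurable function of $A$ which is invariant under rotations in the plane of $e_i$ and
$e_{i+1}$ has the same distribution under $\Pr^s$ and $\Pr^{\tilde s}$. In particular, the
distributions of $\ell$ and $u$ are invariant under all permutations of $s$.
\end{lemma}

\paragraph{Proof.}
These rotations preserve all leading principal minors except the $i$-th. So they preserve
$L_{ii} L_{i+1,i+1}$ and all other diagonal entries of $L = L(A)$. Let $M$ be the lower right
$2 \times 2$ block of $(A_{[i+1]})^{-1}$, divided by the square root of its determinant. The
rotations act on $M$ by conjugation, and $M_{22} = L_{ii}/L_{i+1,i+1}$. By
Lemma~\ref{lem: densities}, the density of $A$ is proportional to
\begin{equation}
\label{eq: factorization}
  \rho_o(A)\, M_{22}^{\delta - 1/2} , \qquad \delta := s_i - s_{i+1} ,
\end{equation}
where $\rho_o$ is invariant under the rotations and is the same for $s$ and $\tilde s$. For
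$i = p-1$, $M_{22}$ is $(A^{-1})_{pp}$ times an invariant function.

Along an orbit, $M_{22}$ runs through $k(\theta) := a\cos^2\theta + a^{-1}\sin^2\theta$ for
some $a > 0$. The substitution $\tan\theta = a \cot\theta'$ gives $k(\theta) = 1/k(\theta')$
and $|d\theta| = |d\theta'|/k(\theta')$. Hence
$\int_0^{2\pi} k^{\delta-1/2}\, d\theta = \int_0^{2\pi} k^{-\delta-1/2}\, d\theta$, so the
densities for $s$ and $\tilde s$ have the same average over every orbit. \hfill $\Box$

\begin{thebibliography}{99}
\bibitem{anderson}
  \textsc{Anderson, T.W.} (2003).
  \textsl{An Introduction to Multivariate Statistical Analysis}, 3rd ed. Wiley.
\bibitem{banks}
  \textsc{Banks, J., Garza-Vargas, J., Kulkarni, A.} and \textsc{Srivastava, N.} (2020).
  Overlaps, eigenvalue gaps, and pseudospectrum under real Ginibre and absolutely continuous
  perturbations. arXiv:2005.08930.
\bibitem{bufetov}
  \textsc{Bufetov, A.} and \textsc{Gorin, V.} (2015).
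  Stochastic monotonicity in Young graph and Thoma theorem.
  \textsl{Int.\ Math.\ Res.\ Not.} arXiv:1411.3307.
\bibitem{dasgupta}
  \textsc{Das Gupta, S., Anderson, T.W.} and \textsc{Mudholkar, G.S.} (1964).
  Monotonicity of the power functions of some tests of the multivariate linear hypothesis.
  \textsl{Ann.\ Math.\ Statist.\ \textbf{35}}, 200--205.
\bibitem{eaton}
  \textsc{Eaton, M.L.} and \textsc{Perlman, M.D.} (1974).
  A monotonicity property of the power functions of some invariant tests for MANOVA.
  \textsl{Ann.\ Statist.\ \textbf{2}}, 1022--1028.
\bibitem{faraut}
  \textsc{Faraut, J.} and \textsc{Kor\'anyi, A.} (1994).
  \textsl{Analysis on Symmetric Cones}. Oxford University Press.
\bibitem{fujikoshi}
  \textsc{Fujikoshi, Y.} (1970).
  Asymptotic expansions of the distributions of test statistics in multivariate analysis.
  \textsl{J.\ Sci.\ Hiroshima Univ.\ Ser.\ A-I \textbf{34}}, 73--144.
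\bibitem{groeneboom}
  \textsc{Groeneboom, P.} and \textsc{Truax, D.R.} (2000).
  A monotonicity property of the power function of multivariate tests.
  \textsl{Indag.\ Math.\ \textbf{11}}, 209--218.
\bibitem{hassairi}
  \textsc{Hassairi, A., Lajmi, S.} and \textsc{Zine, R.} (2005).
  Beta-Riesz distributions on symmetric cones.
  \textsl{J.\ Statist.\ Plann.\ Inference \textbf{133}}, 387--404.
\bibitem{james}
  \textsc{James, A.T.} (1964).
  Distributions of matrix variates and latent roots derived from normal samples.
  \textsl{Ann.\ Math.\ Statist.\ \textbf{35}}, 475--501.
\bibitem{johnstone}
  \textsc{Johnstone, I.M.} and \textsc{Nadler, B.} (2017).
  Roy's largest root test under rank-one alternatives.
  \textsl{Biometrika \textbf{104}}, 181--193.
\bibitem{lassalle}
  \textsc{Lassalle, M.} (1990).
  Une formule du bin\^ome g\'en\'eralis\'ee pour les polyn\^omes de Jack.
  \textsl{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I \textbf{310}}, 253--256.
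\bibitem{lee}
  \textsc{Lee, Y.-S.} (1971).
  Asymptotic formulae for the distribution of a multivariate test statistic: power
  comparisons of certain multivariate tests.
  \textsl{Biometrika \textbf{58}}, 647--651.
\bibitem{macdonald}
  \textsc{Macdonald, I.G.} (1995).
  \textsl{Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press.
\bibitem{marshall}
  \textsc{Marshall, A.W.} and \textsc{Olkin, I.} (1974).
  Majorization in multivariate distributions.
  \textsl{Ann.\ Statist.\ \textbf{2}}, 1189--1200.
\bibitem{mcswiggen}
  \textsc{McSwiggen, C.} and \textsc{Sahi, S.} (2026).
  Majorization inequalities from logarithmic convexity. arXiv:2605.12680.
\bibitem{muirhead}
  \textsc{Muirhead, R.J.} (1982).
  \textsl{Aspects of Multivariate Statistical Theory}. Wiley.
\bibitem{odonnell}
  \textsc{O'Donnell, R.} and \textsc{Wright, J.} (2016).
  Efficient quantum tomography.
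  \textsl{Proc.\ 48th ACM Symposium on Theory of Computing}. arXiv:1508.01907.
\bibitem{olson}
  \textsc{Olson, C.L.} (1974).
  Comparative robustness of six tests in multivariate analysis of variance.
  \textsl{J.\ Amer.\ Statist.\ Assoc.\ \textbf{69}}, 894--908.
\bibitem{perlman}
  \textsc{Perlman, M.D.} and \textsc{Olkin, I.} (1980).
  Unbiasedness of invariant tests for MANOVA and other multivariate problems.
  \textsl{Ann.\ Statist.\ \textbf{8}}, 1326--1341.
\bibitem{pillai}
  \textsc{Pillai, K.C.S.} and \textsc{Jayachandran, K.} (1967).
  Power comparisons of tests of two multivariate hypotheses based on four criteria.
  \textsl{Biometrika \textbf{54}}, 195--210.
\bibitem{prekopa}
  \textsc{Pr\'ekopa, A.} (1973).
  On logarithmic concave measures and functions.
  \textsl{Acta Sci.\ Math.\ (Szeged) \textbf{34}}, 335--343.
\bibitem{rohde}
  \textsc{Rohde, A.} and \textsc{D\"umbgen, L.} (2008).
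  Adaptive confidence sets for the optimal approximating model.
  Technical report 73, IMSV, University of Bern.
\bibitem{sniady}
  \textsc{\'Sniady, P.} (2002).
  Random regularization of Brown spectral measure.
  \textsl{J.\ Funct.\ Anal.\ \textbf{193}}, 291--313.
\end{thebibliography}
\end{document}
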